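\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Half twists and the density of the Burau image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter proved that on five or more strands, the image of the Burau representation is dense in a unitary group for the $(t-1)$-adic topology. We give a short, self-contained proof with no computer calculation. It rests on an exact formula for the Burau matrix of $[\sigma\tau,\tau\sigma]$, where $\sigma$ and $\tau$ are arbitrary half twists.
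\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda=\Z[t,t^{-1}]$, and let
\[
\beta: B_n\to \GL_n(\Lambda)
\]
be the unreduced Burau representation of the braid group. Birman \cite[Problem 14]{birman} asked which matrices lie in its image. Three necessary conditions are at hand: a Burau matrix fixes a certain vector, it becomes a permutation matrix at $t=1$, and, by work of Squier \cite{squier}, it preserves a Hermitian form. These conditions cut out a group $\Gamma$ (Definition \ref{definition:gamma}). Put $s=t-1$. Salter \cite{salter} showed that no further condition can be detected modulo a power of $s$. The purpose of this paper is to give a simpler proof of his theorem.

\begin{maintheorem}[Salter]\label{theorem:image}
Let $n\ge5$. For every $A\in\Gamma$ and every $k\ge1$ there is a braid $b\in B_n$ with $\beta(b)\equiv A \pmod{s^k}$. That is, $\beta(B_n)$ is $s$-adically dense in $\Gamma$.
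\end{maintheorem}

Restricting to the orthogonal complement of the fixed vector turns $\beta$ into the reduced representation $\beta'$ and $\Gamma$ into a group $\Gamma'$.

\begin{maincorollary}[Salter]\label{corollary:reduced}
If $n\ge5$, then $\beta'(B_n)$ is $s$-adically dense in $\Gamma'$.
\end{maincorollary}

\para{Earlier work} We know of no proof of Theorem \ref{theorem:image} besides Salter's, and we keep its framework, which draws in turn on Lee--Szczarba \cite{LS} and Bass--Lubotzky \cite{BL}. A matrix of $\Gamma$ congruent to $I$ modulo $s^k$ has a leading coefficient in an explicit lattice $G_k$, and the problem is to realize all of $G_k$ by braids. Commutators of pure braids lead from each odd degree to the next even degree, but they lead from even to odd degree only up to a factor of $2$. Removing this factor is the main difficulty. In \cite{salter} it is done by computer calculations in degrees $3$ and $5$, followed by an analysis of subleading coefficients that carries the second calculation to all higher odd degrees. We replace all of this with Section \ref{section:main}. The material of Section \ref{section:sadic}, the even-degree step and the final approximation argument are Salter's, and we prove again what we use.

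Whether $\beta$ maps \emph{onto} $\Gamma$, modulo the center, is a separate question, which we do not address. D.~Lee answered it negatively for $n=3$ \cite{lee3}, and for $n=4$ under the hypothesis that $\beta$ is faithful \cite{lee4}; for that hypothesis see Bharathram--Birman--Brendle \cite{BBB}.

\para{Summary of the argument} The Burau matrices of two half twists $\sigma,\tau$ have the form $I-P$ and $I-Q$, with $P$ and $Q$ of rank one. Expanding the products gives
\[
\beta(\sigma\tau^2\sigma)-\beta(\tau\sigma^2\tau)=s\,\tr(PQ)\,(P-Q).
\]
So if $\tr(PQ)$ has leading term $\pm s^{2m}$, then $[\sigma\tau,\tau\sigma]$ has leading coefficient $\pm(P-Q)|_{t=1}$ in degree $2m+1$, and no factor of $2$ appears. A one-line recursion supplies such a pair for every $m$. All odd degrees $k\ge 3$ are thus handled by a single explicit family of braids.

Two ingredients here are old. The relations satisfied by $P$ and $Q$ are of the Temperley--Lieb type familiar from Jones \cite{jones}. Also, the work of Moody, Long--Paton and Bigelow \cite{moody,LP,bigelow} finds elements of $\ker\beta$ as commutators of twists whose intersection pairing vanishes; see the account in \cite{turaev}. Our construction is an approximate version of that idea, with $\tr(PQ)$ in the role of the pairing.

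\para{Outline} Section \ref{section:burau} sets up $\beta$ and $\Gamma$, and Section \ref{section:sadic} bounds the possible leading coefficients. Section \ref{section:main} constructs the braids of odd degree. Section \ref{section:proof} deduces Theorem \ref{theorem:image} and Corollary \ref{corollary:reduced}.

\section{The Burau representation}\label{section:burau}
We use the conventions of \cite{salter} and assume throughout that $n\ge5$. Write $e_1,\dots,e_n$ for the standard column vectors, $\one$ for their sum, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Half twists}
On the standard generators $\sigma_1,\dots,\sigma_{n-1}$ of $B_n$, the representation is given by
\begin{equation}\label{equation:beta}
\beta(\sigma_i)=I_{i-1}\oplus\begin{pmatrix}1-t&1\\ t&0\end{pmatrix}\oplus I_{n-i-1}=I-P_i,
\qquad P_i=(e_i-e_{i+1})(te_i-e_{i+1})^T.
\end{equation}
Modulo $s$ this is the matrix of the transposition $(i\ i+1)$, so $\beta(B_n)$ reduces onto the group $S_n$ of permutation matrices. A \emph{half twist} is a conjugate of some $\sigma_i$.

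\begin{lemma}\label{lemma:rankone}
Let $\tau$ be a half twist and write $\beta(\tau)=I-P$. Then
\[
PNP=\tr(PN)\,P\quad\text{for all }N\in M_n(\Lambda),\qquad
\beta(\tau)^2=I+sP,\qquad \beta(\tau)^{-2}=I-st^{-2}P.
\]
\end{lemma}
\begin{proof}
Since $P$ is conjugate to some $P_i$, we have $P=xy^T$ with $y^Tx=1+t$. Hence $PNP=(y^TNx)P=\tr(PN)P$. In particular $P^2=(1+t)P$, which gives $(I-P)^2=I+sP$ and $(I+sP)(I-st^{-2}P)=I$.
\end{proof}

\subsection{The target group}
Let $A^*$ denote the transpose of $A$ with $t$ replaced by $t^{-1}$. Let $v=(t,t^2,\dots,t^n)^T$, and let $J=J^*$ be the $n\times n$ matrix with $1$ on the diagonal, $-t$ below it and $-t^{-1}$ above it.

\begin{definition}[The groups $\Gamma$ and $\Gamma'$]\label{definition:gamma}
$\Gamma$ is the group of all $A\in\GL_n(\Lambda)$ such that
\[
Av=v,\qquad A^*JA=J,\qquad A|_{t=1}\in S_n.
\]
$\Gamma'$ is the group obtained by restricting $\Gamma$ to the invariant submodule $W=\{w\in\Lambda^n\mid v^*Jw=0\}$.
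\end{definition}

We check that $\beta(B_n)\le\Gamma$. Write $P_i=xy^T$ as in \eqref{equation:beta}. Then $y^Tv=0$ and $x^*J=(1+t^{-1})y^T$. With $R=(y^T)^*y^T$, it follows that $P_i^*J=(1+t^{-1})R$, that $JP_i=(1+t)R$, and that $P_i^*JP_i=(1+t^{-1})(1+t)R$. The third matrix is the sum of the first two, so $I-P_i$ preserves $J$. The reduced representation $\beta':B_n\to\Gamma'$ is the restriction of $\beta$ to $W$.

\section{The $s$-adic filtration and its leading coefficients}\label{section:sadic}
For $k\ge1$ let $\Gamma[s^k]=\{A\in\Gamma\mid A\equiv I \pmod{s^k}\}$. These normal subgroups form a neighborhood basis of $I$ for the \emph{$s$-adic topology}. On $\Gamma'$ one uses the kernels of the actions on $W/s^kW$ in the same way.

The \emph{leading coefficient} of $A\in\Gamma[s^k]$ in degree $k$ is the integer matrix $\ell_k(A)$ with
\[
A\equiv I+s^k\ell_k(A)\pmod{s^{k+1}}.
\]
The map $\ell_k:\Gamma[s^k]\to M_n(\Z)$ is a homomorphism with kernel $\Gamma[s^{k+1}]$. Conjugating $A$ by $C\in\Gamma$ conjugates $\ell_k(A)$ by the permutation matrix $C|_{t=1}$. Finally, if $A\in\Gamma[s]$ and $B\in\Gamma[s^k]$, the identity $[A,B]-I=(AB-BA)A^{-1}B^{-1}$ shows that $[A,B]\in\Gamma[s^{k+1}]$ and
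\begin{equation}\label{equation:bracket}
\ell_{k+1}([A,B])=\ell_1(A)\ell_k(B)-\ell_k(B)\ell_1(A).
\end{equation}

\begin{definition}[The lattices $G_k$]
For distinct indices $i,j,l$, put
\[
X_{ij}=(e_i-e_j)(e_i-e_j)^T,
\]
and let $Y_{ijl}$ be the skew-symmetric matrix with $1$ in positions $(i,j),(j,l),(l,i)$, with $-1$ in the transposed positions, and with $0$ elsewhere. Let $G_k\le M_n(\Z)$ be the subgroup generated by
\begin{itemize}
\item all $X_{ij}$, if $k=1$;
\item all $Y_{ijl}$, if $k$ is even;
\item all differences $X_{ij}-X_{pq}$, if $k\ge3$ is odd.
\end{itemize}
\end{definition}

Note that $P_i\equiv X_{i,i+1}\pmod s$.

\begin{lemma}\label{lemma:upper}
$\ell_k(\Gamma[s^k])\subseteq G_k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $A\in\Gamma[s^k]$ and $M=\ell_k(A)$. Since $Av=v$ and $v\equiv\one\pmod s$, we have $M\one=0$. Since $t^{-1}-1\equiv-s\pmod{s^2}$, the equation $A^*JA=J$ gives
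\[
J_0M+(-1)^kM^TJ_0=0,\qquad\text{where } J_0=J|_{t=1}=2I-\one\one^T.
\]
Apply this to the vector $\one$. As $J_0\one=(2-n)\one$, we get $M^T\one=0$, and the equation becomes $2M+(-1)^k2M^T=0$. Thus $M$ has zero row and column sums, and it is symmetric for odd $k$ and skew-symmetric for even $k$.

If $k$ is even, then $M=\sum_{i<j<n}M_{ij}Y_{ijn}$, because the two sides agree outside the last row and column and both have zero row and column sums. If $k$ is odd, then $M=-\sum_{i<j}M_{ij}X_{ij}$, because the two sides agree off the diagonal and both have zero row sums.

It remains to see that $\sum_{i<j}M_{ij}=0$ for odd $k\ge3$, or equivalently that $\tr M=0$. The unit $\det A$ of $\Lambda$ has the form $\pm t^a$, so
\[
\pm t^a\equiv1+s^k\tr M\pmod{s^{k+1}}.
\]
As $t^a\equiv1+as\pmod{s^2}$, the sign is $+$ and $a=0$. Therefore $\tr M=0$.
\end{proof}

\section{Pairs of half twists: the main lemma}\label{section:main}
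We now construct a braid in each odd degree. The first lemma reduces this to controlling a single trace.

\begin{lemma}\label{lemma:main}
Let $\sigma,\tau$ be half twists, with $\beta(\sigma)=I-P$ and $\beta(\tau)=I-Q$. Then
\[
\beta([\sigma\tau,\tau\sigma])=I+s\,\tr(PQ)\,(P-Q)\,U
\]
for a matrix $U\equiv I\pmod s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:rankone},
\[
\beta(\sigma\tau^2\sigma)=(I-P)(I+sQ)(I-P)=I+s\,(P+Q-PQ-QP)+s\,\tr(PQ)\,P.
\]
Only the last term changes when $\sigma$ and $\tau$ are exchanged, so
\[
\beta(\sigma\tau^2\sigma)=\beta(\tau\sigma^2\tau)+s\,\tr(PQ)\,(P-Q).
\]
Multiply on the right by $U=\beta(\tau\sigma^2\tau)^{-1}\equiv I\pmod s$, and use $[\sigma\tau,\tau\sigma]=(\sigma\tau^2\sigma)(\tau\sigma^2\tau)^{-1}$.
\end{proof}

Let $j_0,j_1,j_2,\dots$ be the sequence $2,3,4,3,4,3,4,\dots$. Define half twists $\tau_m$ by
\[
\tau_0=\sigma_2,\qquad \tau_m=\tau_{m-1}^{2}\,\sigma_{j_m}\,\tau_{m-1}^{-2}\quad(m\ge1),
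\]
and write $\beta(\tau_m)=I-Q_m$.

\begin{lemma}\label{lemma:trace}
For all $m\ge0$,
\[
Q_m\equiv X_{j_m,j_m+1}\pmod s\qquad\text{and}\qquad \tr(P_1Q_m)\equiv(-1)^ms^{2m}\pmod{s^{2m+1}}.
\]
\end{lemma}
\begin{proof}
We induct on $m$. For $m=0$ we have $Q_0=P_2$ and $\tr(P_1P_2)=t$. Let $m\ge1$, and abbreviate $j=j_m$ and $Q=Q_{m-1}$. By Lemma \ref{lemma:rankone},
\[
Q_m=(I+sQ)\,P_j\,(I-st^{-2}Q),
\]
which gives the first congruence. Since $j\ge3$, we have $P_1P_j=P_jP_1=0$. So three of the four terms in the expansion of $\tr(P_1Q_m)$ vanish, leaving
\[
\tr(P_1Q_m)=-s^2t^{-2}\,\tr(P_1\,QP_jQ)=-s^2t^{-2}\,\tr(QP_j)\,\tr(P_1Q).
\]
Because $j_{m-1}=j\pm1$, the vectors $e_{j_{m-1}}-e_{j_{m-1}+1}$ and $e_j-e_{j+1}$ have dot product $-1$. Hence $\tr(QP_j)\equiv(-1)^2=1\pmod s$, and the second congruence follows.
\end{proof}

Applying Lemma \ref{lemma:main} to $\sigma_1$ and $\tau_m$, we conclude that the braid $\delta_m=[\sigma_1\tau_m,\tau_m\sigma_1]$ satisfies
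\begin{equation}\label{equation:delta}
\beta(\delta_m)\equiv I+(-1)^ms^{2m+1}\,(X_{12}-X_{j_m,j_m+1})\pmod{s^{2m+2}}.
\end{equation}

\section{Proof of Theorem \ref{theorem:image}}\label{section:proof}
Let $H_k=\ell_k(\beta(B_n)\cap\Gamma[s^k])$. This is a subgroup of $G_k$ by Lemma \ref{lemma:upper}. It is invariant under conjugation by $S_n$, since $\beta(B_n)$ reduces onto $S_n$.

\begin{proposition}\label{proposition:graded}
$H_k=\ell_k(\Gamma[s^k])=G_k$ for all $k\ge1$.
\end{proposition}
\begin{proof}
It suffices to show that $H_k$ contains the generators of $G_k$.

\emph{Degree $1$.} Since $\beta(\sigma_1^2)=I+sP_1$, the group $H_1$ contains $X_{12}$, and hence every $X_{ij}$.

\emph{Odd degree $k\ge3$.} By \eqref{equation:delta}, $H_k$ contains $X_{12}-X_{34}$ or $X_{12}-X_{45}$. It therefore contains $X_{ij}-X_{pq}$ whenever the pairs $\{i,j\}$ and $\{p,q\}$ are disjoint. If they meet, then, as $n\ge5$, some pair $\{a,b\}$ is disjoint from both, and
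\[
X_{ij}-X_{pq}=(X_{ij}-X_{ab})-(X_{pq}-X_{ab})\in H_k.
\]

\emph{Even degree $k$.} The previous cases give $X_{23}-X_{45}\in H_{k-1}$. Taking a commutator with $\beta(\sigma_1^2)$ and using \eqref{equation:bracket}, we find that $H_k$ contains
\[
X_{12}(X_{23}-X_{45})-(X_{23}-X_{45})X_{12}=X_{12}X_{23}-X_{23}X_{12}=-Y_{123}.
\]
Hence it contains every $Y_{ijl}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:image}]
Given $A\in\Gamma$, we find braids $b_k$ with $\beta(b_k)^{-1}A\in\Gamma[s^k]$ by induction on $k$. For $b_1$ take any braid with permutation $A|_{t=1}$. Given $b_k$, Proposition \ref{proposition:graded} provides a braid $c$ such that $\beta(c)$ lies in $\Gamma[s^k]$ and has the same image under $\ell_k$ as $\beta(b_k)^{-1}A$. Then $\beta(b_kc)^{-1}A\in\ker\ell_k=\Gamma[s^{k+1}]$, so we may take $b_{k+1}=b_kc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:reduced}]
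Since $\Lambda$ is a domain, $W\cap s^k\Lambda^n=s^kW$. Thus $\Gamma[s^k]$ acts trivially on $W/s^kW$, and the surjection $\Gamma\to\Gamma'$ is continuous. It therefore carries the dense subgroup $\beta(B_n)$ to a dense subgroup, namely $\beta'(B_n)$.
\end{proof}

\end{document}
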